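# Sharp stability tests for distributed delays: beyond the mean and beyond first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard and Crauste proved that a real first-order equation with an exponentially decaying delay distribution is stable whenever the equation with a single delay, equal to the mean, is stable. We strengthen this in three ways. For the same equation, we replace the mean by the average of an explicit bounded function, and prove that the resulting test cannot be enlarged. We then prove the comparison with the mean delay for feedback loops of every order and for networks with complex eigenvalues. Finally, for arbitrary linear systems, where the comparison can fail, we find the exact threshold for the mean and for every moment of order less than one. No exponential tail assumption is needed.

## 1. Setting and previous results

A *law* is a probability measure $\eta$ on $[0,\infty)$. For complex $n\times n$ matrices $A,B$, consider

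$$\dot x(t)=-Ax(t)-B\int x(t-\tau)\,d\eta(\tau).\tag{1}$$

Put $\hat\eta(\lambda)=\int e^{-\lambda\tau}d\eta(\tau)$ and $\Delta(\lambda,z)=\det(\lambda I+A+zB)$. The zeros of $\Delta(\lambda,\hat\eta(\lambda))$ are the *roots* of $\eta$. We call $\eta$ *stable* if it has no root with $\Re\lambda\ge0$.

This is equivalent to asymptotic stability of (1) for bounded continuous histories. Indeed, by [7, Chapter 3, Theorem 3.5], $\eta$ is stable exactly when the fundamental solution $X$ is integrable. Then $X'$ is integrable too, so $X(t)\to0$. Every solution has the form $Xx(0)+X*f$, with $|f(t)|\le\|B\|\,\eta((t,\infty))\sup_{s\le0}|x(s)|$. It is therefore bounded by a constant times the norm of its history, and tends to zero. Conversely, a root with $\Re\lambda\ge0$ gives a non-decaying solution.

For $p>0$ define

$$M_p(\eta)=\Big(\int\tau^p\,d\eta\Big)^{1/p},\qquad R_p=\inf\{M_p(\eta):\eta\text{ is not stable}\}.$$

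Thus $M_p(\eta)<R_p$ is the best stability test given by a bound on the $p$-th moment.

For the real scalar equation

$$\dot x(t)=-ax(t)-b\int x(t-\tau)\,d\eta(\tau),\tag{2}$$

stability depends on $\eta$ only when $b>|a|$. In that case Hayes [8] showed that the point mass $\delta_E$ is stable exactly when

$$E<\tau_*:=\frac{\arccos(-a/b)}{\sqrt{b^2-a^2}}.$$

Krisztin [13] proved that $M_1(\eta)<\tau_*$ suffices for stability when $a=0$. Symmetric laws were treated in [2, 11, 14], and Atay [1] obtained a local version near a Hopf bifurcation. The strongest general result of this kind that I know is the following.

**Theorem (Bernard–Crauste [3]).** *Let $b>|a|$. If $\eta$ has a finite exponential moment and $M_1(\eta)<\tau_*$, then $\eta$ is stable for (2).*

Beyond (2), Kiss and Krauskopf proved the comparison with the mean delay for symmetric laws in a class of second-order equations [12], and showed that it can fail for other second-order equations [11]. Campbell and Jessop [4, 9] obtained conservative distribution-independent stability regions and moment approximations, including for networks with complex eigenvalues.

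## 2. New results

### The scalar equation

Let $b>|a|$. Put $\alpha=\arccos(-a/b)$ and $c=a+b=b(1-\cos\alpha)$. For $\beta\in[\alpha,\pi)$ define

$$\tau_\beta=\frac{\beta\tan(\beta/2)}{c},\quad \omega_\beta=c\cot\frac\beta2,\quad q_\beta=\frac{1-\cos\alpha}{1-\cos\beta},\quad p_\beta=\frac{\beta(1+\cos\beta)}{\beta+\sin\beta}.$$

As $\beta$ increases, $\tau_\beta$ increases from $\tau_*$ to $\infty$, and $\omega_\beta$ decreases from $\sqrt{b^2-a^2}$ to $0$. Also

$$\frac1{p_\beta}=\frac1{1+\cos\beta}+\frac{\tan(\beta/2)}{\beta}.$$

Both terms are increasing and exceed $1/2$, so $p_\beta$ decreases strictly from $p_\alpha<1$ to $0$. Set

$$\nu_\beta=(1-q_\beta)\delta_0+q_\beta\delta_{\tau_\beta},$$

$$L_\beta(\tau)=\frac bc\Big[(1-p_\beta)(1-\cos\omega_\beta\tau)+p_\beta\tan\frac\beta2\,\sin\omega_\beta\tau\Big].$$

Since $\omega_\beta\tau_\beta=\beta$, we have $L_\beta(\tau_\beta)=1/q_\beta$. Define a continuous function $W$ on $[0,\infty)$ by

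$$W(\tau)=L_\alpha(\tau)\quad(0\le\tau\le\tau_*),\qquad W(\tau_\beta)=1/q_\beta\quad(\alpha\le\beta<\pi).$$

It satisfies $W(0)=0$, $W(\tau_*)=1$ and $W(\infty)=2b/c$. We say that a function $V$ *accepts* $\eta$ if $\int V\,d\eta<1$.

**Theorem A.** *For equation (2) with $b>|a|$, the following hold.*

**(a)** *Every law with $\int W\,d\eta\le1$ is stable, except for the laws $\nu_\beta$. These are not stable and satisfy $\int W\,d\nu_\beta=1$.*

**(b)** *We have $W(\tau)\le\min\{(\tau/\tau_*)^{p_\alpha},\,2b/c\}$. Hence $\eta$ is stable if*

$$\int\min\Big\{\Big(\frac\tau{\tau_*}\Big)^{p_\alpha},\ \frac{2b}{a+b}\Big\}\,d\eta(\tau)<1.\tag{3}$$

*Neither the exponent $p_\alpha$ nor the cap $2b/(a+b)$ can be lowered.*

**(c)** *The test given by $W$ cannot be enlarged. Let $V:[0,\infty)\to\mathbb R$. Suppose that, among laws supported on at most two points, $V$ accepts only stable laws and accepts every law that $W$ accepts. Then $V-1=\kappa(W-1)$ for some $\kappa>0$.*

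**(d)** *If $p\ge p_\alpha$, then $R_p=\tau_*$. If $0<p<p_\alpha$, then $R_p=q_\beta^{1/p}\tau_\beta<\tau_*$, where $\beta$ is determined by $p_\beta=p$.*

By Jensen's inequality, $M_1(\eta)<\tau_*$ implies (3), so Theorem A contains the Bernard–Crauste theorem. It is strictly stronger for every pair $b>|a|$, since (3) admits laws with arbitrarily large or infinite mean.

For $a=0$, Krisztin's condition $bM_1(\eta)<\pi/2$ is improved to

$$\int\min\big\{(2b\tau/\pi)^{\pi/(\pi+2)},\,2\big\}\,d\eta<1.$$

For example, when $a=0$ and $b=1$, every law with $\eta([0,0.6])\ge0.7$ is stable, wherever the remaining mass lies.

### Loops of every order and complex gains

Let $P(\lambda)=\prod_{j=1}^n(\lambda+a_j)$ with real $a_j$. The feedback loop

$$\dot x_1=-a_1x_1-b\int x_n(t-\tau)\,d\eta(\tau),\qquad \dot x_j=-a_jx_j+x_{j-1}\quad(2\le j\le n)$$

has characteristic function $P(\lambda)+b\hat\eta(\lambda)$.

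**Theorem B.** *Assume either that $b$ is real, or that $b\in\mathbb C$ and all $a_j\ge0$. If $\delta_E$ is stable, then every law with mean at most $E$ is stable.*

*More precisely, the set of $\tau$ for which $\delta_\tau$ is stable is then an interval $[0,T)$, with $T\le\infty$. Every law with finite mean at most $T$, other than $\delta_T$, is stable.*

The Bernard–Crauste theorem is contained in the case $n=1$, $b\in\mathbb R$. Theorem B also covers two larger classes.

- **Cyclic feedback systems** of any length, such as linearized Goodwin models, with a different law on each link. Here $\eta$ is the convolution of these laws, and the means add.
- **Networks** (1) with $A=aI$, $a\ge0$, and an arbitrary matrix $B$. Here $\Delta$ factors over the eigenvalues of $B$.

Section 7 shows that the conclusion can fail if $P$ has non-real zeros, or if $b$ is non-real and some $a_j$ is negative.

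### Arbitrary systems

**Theorem C.** *Suppose $\delta_0$ is stable for (1), and let $0<p\le1$. Then*

$$R_p=\inf\big\{q^{1/p}\tau:\ 0<q\le1,\ \omega\in\mathbb R,\ 0<|\omega|\tau<2\pi,\ \Delta(i\omega,\,1-q+qe^{-i\omega\tau})=0\big\},\tag{4}$$

*with $\inf\emptyset=\infty$.*

Thus the laws $(1-q)\delta_0+q\delta_\tau$ determine the threshold in every dimension. Formula (4) is a minimization over the single variable $\omega$. For each $\omega\ne0$, the polynomial $\Delta(i\omega,\cdot)$ has at most $n$ zeros in the closed unit disc, and each determines $(q,\tau)$ by (5) below.

The scaling argument in Lemma 1, and the idea of comparing with two-point laws having an atom at zero, come from [3]. Lemma 2 uses the classical method of tangent minorants for moment problems [10].

## 3. Three lemmas

Let $\eta_\rho$ denote the image of $\eta$ under $\tau\mapsto\rho\tau$.

**Lemma 1.** *If $\delta_0$ is stable and $\eta$ is not, then some $\eta_\rho$ with $0<\rho\le1$ has a root $i\omega$ with $\omega\in\mathbb R\setminus\{0\}$.*

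*Proof.* The function $\Delta(\lambda,\hat\eta(\rho\lambda))$ is jointly continuous for $\Re\lambda\ge0$ and $0\le\rho\le1$, and is holomorphic for $\Re\lambda>0$. It has no zeros with $\Re\lambda\ge0$ and $|\lambda|>\|A\|+\|B\|$.

Suppose it never vanishes on the imaginary axis. Then its winding number along the boundary of a large right half-disc does not depend on $\rho$. This number is zero at $\rho=0$, so $\eta$ is stable by the argument principle, a contradiction.

Hence there is a zero $i\omega$ for some $\rho$. Stability of $\delta_0$ excludes both $\rho=0$ and $\omega=0$. ∎

Every $z\ne1$ in the closed unit disc lies on a unique chord starting at $1$. So there are unique $q\in(0,1]$ and $\theta\in(0,2\pi)$ with

$$z=1-q+qe^{-i\theta},\qquad\text{that is,}\qquad 1-z=2q\sin(\theta/2)\,e^{i(\pi-\theta)/2}.\tag{5}$$

**Lemma 2.** *Let $0<p\le1$ and $0<\theta<2\pi$.*

1. *There is a function $g(\xi)=C_1(1-\cos\xi)+C_2\sin\xi$ such that $g(\xi)\le\xi^p$ on $[0,\infty)$, with equality exactly at $0$ and $\theta$.*
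2. *If a law $\mu$ satisfies $\int e^{-i\xi}d\mu=1-q+qe^{-i\theta}$ with $0<q\le1$, then $\int\xi^p\,d\mu\ge q\theta^p$. Equality holds only for $\mu=(1-q)\delta_0+q\delta_\theta$.*

*Proof.* On $0<\xi<2\pi$, use the coordinate $u=\cot(\xi/2)\in\mathbb R$. Then $1-\cos\xi=2/(1+u^2)=-d\xi/du$. Put $F(u)=\xi^p/(1-\cos\xi)$. Differentiation gives $F'(u)=u\xi^p-p\xi^{p-1}$ and

$$F''(u)=\xi^p\Big[1-p\frac{\sin\xi}{\xi}-p(1-p)\frac{1-\cos\xi}{\xi^2}\Big]>\xi^p(1-p)\Big(1-\frac p2\Big)\ge0.$$

So $F$ lies above its tangent line $C_1+C_2u$ at $u=\cot(\theta/2)$, and touches it only there. Multiplying by $1-\cos\xi$ proves part 1 on $(0,2\pi)$. Equality holds at $0$, and periodicity of $g$ gives strict inequality for $\xi\ge2\pi$.

For part 2, the hypothesis gives $\int g\,d\mu=qg(\theta)=q\theta^p$. The inequality follows from part 1. Equality forces $\mu$ to be supported on $\{0,\theta\}$, and the hypothesis then determines the weights. ∎

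**Lemma 3.** *If $\mu$ is a law and $z=\int e^{-i\xi}d\mu\notin\{0,1\}$, then*

$$\int\xi\,d\mu\ge\sqrt{|z|}\;|\operatorname{Arg}z|.$$

*If $|z|=1$ and equality holds, then $\mu$ is a point mass.*

*Proof.* Put $\gamma=|\operatorname{Arg}z|\in[0,\pi]$. We may assume $\gamma>0$. Take $q,\theta$ from (5).

We have $\theta\ge\gamma$. This is clear if $\theta\ge\pi$. Otherwise $z$ lies in the convex sector spanned by $1$ and $e^{-i\theta}$. Also

$$|1-z|^2=(1-|z|)^2+4|z|\sin^2(\gamma/2).$$

Since $s/\sin s$ increases on $(0,\pi)$, Lemma 2 gives

$$\int\xi\,d\mu\ge q\theta=|1-z|\frac{\theta/2}{\sin(\theta/2)}\ge2\sqrt{|z|}\sin(\gamma/2)\frac{\gamma/2}{\sin(\gamma/2)}=\sqrt{|z|}\,\gamma.$$

If $|z|=1$, then $q=1$, and the equality case of Lemma 2 applies. ∎

## 4. Proof of Theorem C

Each triple $(q,\omega,\tau)$ in (4) gives a law $(1-q)\delta_0+q\delta_\tau$ with the root $i\omega$ and with $M_p=q^{1/p}\tau$. So $R_p$ is at most the infimum in (4).

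Conversely, suppose $\eta$ is not stable, and take $\rho,\omega$ from Lemma 1. Since $\Delta(i\omega,1)\ne0$, we have $\hat\eta_\rho(i\omega)\ne1$. By (5), conjugated if $\omega<0$, we can write

$$\hat\eta_\rho(i\omega)=1-q+qe^{-i\omega\tau},\qquad 0<q\le1,\quad 0<|\omega|\tau<2\pi.$$

This triple occurs in (4). Lemma 2, applied to $\mu=\eta_{\rho|\omega|}$ and $\theta=|\omega|\tau$, gives

$$q^{1/p}\tau\le\rho M_p(\eta)\le M_p(\eta).\qquad∎$$

## 5. Proof of Theorem A

The characteristic function of (2) is

$$\lambda+c-b\int(1-e^{-\lambda\tau})\,d\eta(\tau).$$

Hence $\delta_0$ is stable, and $i\omega$ is a root of a law $\mu$ exactly when

$$b\int(1-\cos\omega\tau)\,d\mu=c,\qquad b\int\sin\omega\tau\,d\mu=\omega.\tag{6}$$

Substitution shows that $i\omega_\beta$ is a root of $\nu_\beta$. Clearly $\int W\,d\nu_\beta=1$.

Write $t_\beta=\tan(\beta/2)$. From $p_\beta t_\beta=\beta\sin\beta/(\beta+\sin\beta)$ we get

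$$1-p_\beta=p_\beta t_\beta\Big(\frac1\beta-\cot\beta\Big).\tag{7}$$

Direct differentiation gives

$$\frac{d\log\tau_\beta}{d\beta}=\frac1\beta+\frac1{\sin\beta},\qquad \frac{d\log(1/q_\beta)}{d\beta}=\cot\frac\beta2=p_\beta\frac{d\log\tau_\beta}{d\beta}.\tag{8}$$

For $\theta=\omega_\alpha\tau\in(0,\alpha]$, identity (7) yields

$$L_\alpha'(\tau)=b\,p_\alpha\sin\theta\,\Big(\frac1\alpha-\cot\alpha+\cot\theta\Big)>0.$$

In particular, $L_\alpha'(\tau_*)=p_\alpha/\tau_*$. Together with (8), this shows that $W$ is strictly increasing and is differentiable at $\tau_*$, with $W'(\tau_*)=p_\alpha/\tau_*$.

The key fact is that $W$ is the upper envelope of the functions $L_\beta$.

**Lemma 4.** *For $\beta\in[\alpha,\pi)$, we have $L_\beta\le W$ on $[0,\infty)$. Equality holds exactly on $[0,\tau_*]$ if $\beta=\alpha$, and exactly on $\{0,\tau_\beta\}$ if $\beta>\alpha$.*

*Proof.* Both sides vanish at $0$. Fix $\tau>0$, and abbreviate $\theta=\omega_\beta\tau$, $p=p_\beta$ and $t=t_\beta$. Put $k=-\sin\beta\,(dp/d\beta)>0$. We have $dt/d\beta=t/\sin\beta$ and $d\theta/d\beta=-\theta/\sin\beta$. For $0<\theta<\pi$, it follows that

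$$\frac{c\sin\beta}{b\,\theta\sin\theta}\,\frac{\partial L_\beta(\tau)}{\partial\beta}
=k\,\frac{\tan(\theta/2)}{\theta}-\frac{kt}{\theta}+pt\Big(\frac1\theta-\cot\theta\Big)-(1-p).$$

For fixed $\beta$, each of the first three terms on the right is strictly increasing in $\theta\in(0,\pi)$. By (7), the right side vanishes at $\theta=\beta$. Thus $\partial_\beta L_\beta(\tau)$ has the sign of $\theta-\beta$, which is the sign of $\tau-\tau_\beta$.

Consider the interval $J=\{\beta\in[\alpha,\pi):\omega_\beta\tau\le\pi\}$. Put $\beta_0=\alpha$ if $\tau\le\tau_*$, and otherwise define $\beta_0$ by $\tau_{\beta_0}=\tau$. Then $\omega_{\beta_0}\tau\le\beta_0$, so $\beta_0\in J$. By the sign computation, $\beta_0$ is the unique maximizer of $\beta\mapsto L_\beta(\tau)$ on $J$. The maximum is $W(\tau)$.

If $\beta\notin J$, choose $\tau'\in[0,\pi/\omega_\beta]$ with $\cos\omega_\beta\tau'=\cos\omega_\beta\tau$. Then $\tau'<\tau$ and $\sin\omega_\beta\tau'=|\sin\omega_\beta\tau|$. By the case already proved,

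$$L_\beta(\tau)\le L_\beta(\tau')\le W(\tau')<W(\tau).\qquad∎$$

**Proof of (a).** Suppose $\int W\,d\eta\le1$ and $\eta$ is not stable. Take $\rho,\omega$ from Lemma 1. Since the coefficients are real, we may assume $\omega>0$.

The characteristic equation gives $|a+i\omega|\le b$, so $\omega=\omega_\beta$ for some $\beta\in[\alpha,\pi)$. By (6),

$$\int L_\beta\,d\eta_\rho=(1-p_\beta)+p_\beta t_\beta\omega_\beta/c=1.$$

Lemma 4 and the monotonicity of $W$ now give

$$1=\int L_\beta\,d\eta_\rho\le\int W\,d\eta_\rho\le\int W\,d\eta\le1.$$

So equality holds throughout. Since $W$ is strictly increasing and $\eta\ne\delta_0$, we have $\rho=1$. Moreover, $\eta$ is supported on the set where $L_\beta=W$.

If $\beta>\alpha$, this set is $\{0,\tau_\beta\}$, and $\int W\,d\eta=1$ forces $\eta=\nu_\beta$. If $\beta=\alpha$, the set is $[0,\tau_*]$, and $\int W\,d\eta=1$ forces $\eta=\delta_{\tau_*}=\nu_\alpha$. ∎

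**Proof of (b).** The bound $W<2b/c$ is clear. For $\tau\ge\tau_*$, (8) gives $d\log W/d\log\tau\le p_\alpha$, so $W(\tau)\le(\tau/\tau_*)^{p_\alpha}$.

For $\tau\le\tau_*$, take $g$ from Lemma 2 with $p=p_\alpha$ and $\theta=\alpha$. Both $\alpha^{-p_\alpha}g(\omega_\alpha\tau)$ and $L_\alpha(\tau)$ are linear combinations of $1-\cos\omega_\alpha\tau$ and $\sin\omega_\alpha\tau$. Both have value $1$ and derivative $p_\alpha/\tau_*$ at $\tau_*$. The Wronskian of $1-\cos\xi$ and $\sin\xi$ at $\alpha$ is $\cos\alpha-1\ne0$, so the two functions coincide. Hence $L_\alpha(\tau)\le(\tau/\tau_*)^{p_\alpha}$.

For sharpness, (8) gives

$$\frac{d}{d\beta}\log(q_\beta\tau_\beta^p)=(p-p_\beta)\Big(\frac1\beta+\frac1{\sin\beta}\Big).\tag{9}$$

If $0<p<p_\alpha$, then $q_\beta(\tau_\beta/\tau_*)^p<1$ for $\beta$ slightly larger than $\alpha$. So (3) with exponent $p$ would accept $\nu_\beta$, which is not stable. If the cap were $K<2b/c$, then $q_\beta K\to cK/(2b)<1$ as $\beta\to\pi$, and again some $\nu_\beta$ would be accepted. ∎

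**Proof of (c).** Let $0\le s<\tau_*<u$. Since $W$ accepts $\delta_s$, we have $V(s)<1$. Take mixtures of $\delta_s$ and $\delta_u$ whose $W$-average increases to $1$. All of them are accepted by $V$, and in the limit

$$\frac{V(u)-1}{W(u)-1}\le\frac{1-V(s)}{1-W(s)}.$$

Mixtures of $\delta_0$ and $\delta_{\tau_*}$ similarly give $V(\tau_*)\le1$.

Let $\kappa$ be the supremum of the left side over $u>\tau_*$. It is finite. It is positive because $V(0)<1$ and $V$ does not accept $\nu_\beta$ for $\beta>\alpha$. Replace $V$ by $1+(V-1)/\kappa$, which accepts the same laws. Now $V\le W$, and we must show that $V=W$.

From $1\le\int V\,d\nu_\beta\le\int W\,d\nu_\beta=1$, we get $V=W$ on $\{0\}\cup[\tau_*,\infty)$. Suppose $V(s)<W(s)$ for some $s\in(0,\tau_*)$. Choose $h>0$ with

$$1-W(s)<hW'(\tau_*)<1-V(s),$$

and put $\mu_\varepsilon=\varepsilon\delta_s+(1-\varepsilon)\delta_{\tau_*+h\varepsilon}$. For small $\varepsilon>0$,

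$$\int V\,d\mu_\varepsilon=1+\varepsilon\big(V(s)-1+hW'(\tau_*)\big)+o(\varepsilon)<1,$$

so $\mu_\varepsilon$ is stable.

At $\varepsilon=0$, the derivative of the characteristic function at its root $i\omega_\alpha$ is

$$N=1-b\tau_*e^{-i\alpha}=1-\alpha\cot\alpha+i\alpha\ne0.$$

The implicit function theorem gives a root $\lambda(\varepsilon)$ of $\mu_\varepsilon$ with $\lambda(0)=i\omega_\alpha$ and

$$\Re\lambda'(0)=\frac b{|N|^2}\,\frac d{d\varepsilon}\Big|_{\varepsilon=0}\int\Re\big[\bar N(1-e^{-i\omega_\alpha\tau})\big]\,d\mu_\varepsilon(\tau).$$

The integrand equals $(1-\alpha\cot\alpha)(1-\cos\omega_\alpha\tau)+\alpha\sin\omega_\alpha\tau$. By (7), this is a positive multiple of $L_\alpha(\tau)$. So $\Re\lambda'(0)$ is a positive multiple of $W(s)-1+hW'(\tau_*)>0$. This contradicts the stability of $\mu_\varepsilon$. ∎

**Proof of (d).** Let $p\le1$. In (4) we may take $\omega>0$. With $\theta=\omega\tau$, equations (6) read

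$$bq(1-\cos\theta)=c,\qquad bq\sin\theta=\omega.$$

Since $q\le1$ and $\omega>0$, they force $\theta\in[\alpha,\pi)$, $q=q_\theta$ and $\tau=\tau_\theta$. Hence $R_p^p=\inf_\beta q_\beta\tau_\beta^p$. By (9), the unique minimizer is $\beta=\alpha$ if $p\ge p_\alpha$, and is the solution of $p_\beta=p$ otherwise.

For $p>1$, the inequality $M_p\ge M_1$ gives $R_p\ge R_1=\tau_*$. The law $\delta_{\tau_*}$ gives equality. ∎

## 6. Proof of Theorem B

**Step 1: discrete delays.** We use the classical computation of the crossing direction (compare [5, 6]). Roots with $\Re\lambda\ge0$ lie in the compact set $|P(\lambda)|\le|b|$. So the set of $\tau$ for which $\delta_\tau$ is not stable is closed.

Suppose this set meets $[0,E]$, and let $\tau_0<E$ be its largest point there. A root of $\delta_{\tau_0}$ with positive real part would persist for nearby delays. Hence $\delta_{\tau_0}$ has a root $i\omega$. Here $\omega\ne0$, because stability of $\delta_E$ gives $P(0)+b\ne0$.

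At this root, the $\lambda$-derivative of $P(\lambda)+be^{-\lambda\tau_0}$ is $P\cdot(P'/P+\tau_0)$. It is nonzero, since $P(i\omega)\ne0$ and

$$\Im\frac{P'(i\omega)}{P(i\omega)}=-\sum_j\frac{\omega}{a_j^2+\omega^2}\ne0.$$

The root therefore continues as a smooth function $\lambda(\tau)$, with

$$\Re\frac1{\lambda'(\tau_0)}=-\Re\frac{P'(i\omega)/P(i\omega)+\tau_0}{i\omega}=\sum_j\frac1{a_j^2+\omega^2}>0.$$

It enters the right half-plane as $\tau$ increases, contradicting the choice of $\tau_0$. This argument applies to every stable delay $E$, so the stable delays form an interval $[0,T)$. In particular, all zeros of $P+b$ have negative real part.

Now let $\eta$ have finite mean and not be stable. We must show that $M_1(\eta)\ge T$, with equality only for a point mass.

**Step 2: modulus and phase.** By Lemma 1, some $\eta_\rho$ has a root $i\omega_0\ne0$. Since $P(i\omega_0)\ne0$, we have $b\ne0$. Replacing $b$ by $\bar b$ conjugates the roots of every law, so we may assume $\omega_0>0$.

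Put $\psi=|\operatorname{Arg}(-b)|\in[0,\pi]$. For $\omega>0$ define

$$r(\omega)=\frac{|P(i\omega)|}{|b|},\qquad \phi_j(\omega)=\operatorname{Arg}(a_j+i\omega)\in(0,\pi),\qquad \gamma(\omega)=\psi-\sum_j\phi_j(\omega),$$

$$H(\omega)=\frac{\sqrt{r(\omega)}\,\gamma(\omega)}{\omega}.$$

The function $r$ increases strictly to infinity, and $r(\omega_0)\le1$. So there is a unique $\omega_1\ge\omega_0$ with $r(\omega_1)=1$.

We claim that $\gamma(\omega_1)>0$. By the Gauss–Lucas theorem, $P'=(P+b)'$ has no zero in $[0,\infty)$. Thus $P$ increases strictly there. Since $|P(0)|<|b|$, there is $\sigma_1>0$ with $P(\sigma_1)=|b|$ and $|P|<|b|$ on $[0,\sigma_1)$. Moreover, $P>0$ on $[\sigma_1,\infty)$, so $\sigma_1+a_j>0$ for all $j$.

For each $\sigma\in[0,\sigma_1]$, the modulus $|P(\sigma+iy)|$ increases strictly in $y\ge0$. The equation $|P(\sigma+iy)|=|b|$ therefore defines a continuous function $y(\sigma)$. It is positive for $\sigma<\sigma_1$, with $y(0)=\omega_1$ and $y(\sigma_1)=0$.

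Along the arc $\lambda=\sigma+iy(\sigma)$, the sum $\sum_j\operatorname{Arg}(\lambda+a_j)$ varies continuously from $\sum_j\phi_j(\omega_1)$ to $0$. If $\gamma(\omega_1)\le0$, it takes the value $\psi$ somewhere. At that point,

$$P(\lambda)=|b|e^{i\psi}\in\{-b,-\bar b\}.$$

Then $\lambda$ or $\bar\lambda$ is a zero of $P+b$ with nonnegative real part. This contradicts Step 1 and proves the claim.

For $\tau_1=H(\omega_1)>0$, we have $P(i\omega_1)=|b|e^{i\psi}e^{-i\omega_1\tau_1}$. Thus one of $\pm i\omega_1$ is a root of $\delta_{\tau_1}$, and

$$H(\omega_1)\ge T.\tag{10}$$

**Step 3: $H'<0$ wherever $\gamma>0$.** We have $\omega r'/r=\sum_j\sin^2\phi_j$ and $\omega\phi_j'=\tfrac12\sin2\phi_j$. Therefore

$$G:=2\gamma\,\frac{\omega H'}{H}=\gamma\Big(\sum_j\sin^2\phi_j-2\Big)-\sum_j\sin2\phi_j.$$

We show that $G<0$.

*Case 1: all $a_j\ge0$.* Then all $\phi_j\le\pi/2$. On $[0,\pi/2]$,

$$\pi\sin^2\phi\le2\phi+\sin2\phi.$$

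Indeed, the right side minus the left vanishes at both endpoints. Its derivative, $2\cos\phi\,(2\cos\phi-\pi\sin\phi)$, is first positive and then negative.

Summing over $j$ and using $\sum_j\phi_j<\pi$ gives

$$\pi\Big(\sum_j\sin^2\phi_j-2\Big)<\sum_j\sin2\phi_j.$$

The right side is nonnegative and $0<\gamma<\pi$. Hence $G<0$.

*Case 2: some $a_j<0$, say $a_1<0$.* Then $b$ is real, and $\gamma>0$ forces $\psi=\pi$. Put $s=\pi-\phi_1$ and $w=\sum_{j\ge2}\phi_j$. Then $\gamma=s-w$ and $0\le w<s<\pi/2$.

For $u,v\ge0$ with $u+v\le\pi/2$, we have $\sin(2u+2v)\le\sin2u+\sin2v$ and

$$\sin^2(u+v)-\sin^2u-\sin^2v=2\sin u\sin v\cos(u+v)\ge0.$$

By induction, $\sum_{j\ge2}\sin2\phi_j\ge\sin2w$ and $\sum_{j\ge2}\sin^2\phi_j\le\sin^2w$. Consequently,

$$\begin{aligned}
G&\le\sin2s-\sin2w-\gamma(\cos^2s+\cos^2w)\\
&=2\cos(s+w)\sin\gamma-\gamma(\cos^2s+\cos^2w)\\
&\le2\cos s\cos w\,(\sin\gamma-\gamma)<0.
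\end{aligned}$$

This proves the assertion in both cases.

It follows that $\gamma>0$ throughout $[\omega_0,\omega_1]$. Otherwise, starting at the last zero of $\gamma$ in that interval, $H$ would decrease from $0$ to the positive value $H(\omega_1)$. Hence $H$ is strictly decreasing on $[\omega_0,\omega_1]$.

**Step 4: conclusion.** The number $z=\hat\eta_\rho(i\omega_0)=P(i\omega_0)/(-b)$ has modulus $r(\omega_0)>0$. The triangle inequality on the circle gives $|\operatorname{Arg}z|\ge\gamma(\omega_0)>0$. Apply Lemma 3 to $\mu=\eta_{\rho\omega_0}$, and then use Step 3 and (10):

$$M_1(\eta)\ge\rho M_1(\eta)\ge H(\omega_0)\ge H(\omega_1)\ge T.$$

If $M_1(\eta)=T$, then $\omega_0=\omega_1$. Thus $|z|=1$ and equality holds in Lemma 3. So $\eta$ is a point mass, namely $\delta_T$. ∎

## 7. The hypotheses of Theorem B cannot be dropped

In both examples below, all discrete delays up to a fixed positive bound are stable, while $R_1\to0$ as $\varepsilon\to0$. So the comparison fails by an arbitrarily large factor.

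**Non-real zeros of $P$.** Let $P(\lambda)=\lambda^2+\varepsilon\lambda+2$ and $b=-1$, with $0<\varepsilon<1/2$. Then $\delta_0$ is stable. A root $i\omega$ of $\delta_\tau$ with $\omega>0$ satisfies

$$e^{-i\omega\tau}=2-\omega^2+i\varepsilon\omega.$$

This forces $\omega\le\sqrt3$ and $\omega\tau>\pi$. By Lemma 1, $\delta_\tau$ is stable for all $\tau\le\pi/\sqrt3$.

Now choose $\omega>0$ with $\omega^2-1=\varepsilon\omega$, and put $q=\varepsilon\omega<1$. Then $P(i\omega)=1-q+qe^{-3\pi i/2}$. Theorem C gives $R_1\le3\pi\varepsilon/2$.

**Non-real $b$ with a negative $a_j$.** Let $P(\lambda)=\lambda-1$ and $b=1+\varepsilon^2-i\varepsilon$. Again $\delta_0$ is stable. A root $i\omega$ of $\delta_\tau$ satisfies $e^{-i\omega\tau}=(1-i\omega)/b$. Hence $|\omega|=\varepsilon\sqrt{3+\varepsilon^2}$ and

$$\tau\ge\frac{\arctan|\omega|-\arctan\varepsilon}{|\omega|}\longrightarrow1-\frac1{\sqrt3}>0.4.$$

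By Lemma 1, all $\delta_\tau$ with $\tau\le0.4$ are stable when $\varepsilon$ is small.

At $\omega=\varepsilon$, the solution of $P(i\omega)+bz=0$ is $z=(1-i\varepsilon)/b=1-\varepsilon^2/b$, which lies in the unit disc. Its parameters in (5) satisfy $\theta\to\pi$ and $q\sim\varepsilon^2/2$. Theorem C gives $R_1\le q\theta/\varepsilon\sim\pi\varepsilon/2$.
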